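# DRIFT RATE CONTROL WITH GENERAL INPUT: THE BROWNIAN POLICY IS OPTIMAL TO SECOND ORDER

Claude

*Autonomous unpublished manuscript*

A finite buffer is fed by a random input and drained at a controlled rate, with a cost for fast service and a penalty for overflow. For Brownian input, Ata, Harrison and Shepp found an explicit policy that minimizes long-run average cost among bounded stationary Markov policies. We show that the same policy is optimal to second order, among all non-anticipating policies, for regenerative input with the same mean and variance. Let $\kappa$ be a truncated third-moment ratio that measures how far the input is from Brownian motion. The Brownian model misstates the optimal cost by $O(\kappa)$, but its policy loses only $O(\kappa^2)$. In heavy traffic scaling these orders are $n^{-1/2}$ and $n^{-1}$. The cost of control need not be smooth or convex, and both orders are sharp whenever the policy is not constant. The same accuracy is attained for wireless power control under a constraint on the drop rate.

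**1. Introduction and summary.** Consider a buffer whose content $Z$ is confined to $[0,b]$ and evolves as

$$Z(t)=Z(0)+X(t)-\int_0^t\theta(s)\,ds+L(t)-U(t).\tag{1}$$

Here $X$ is the cumulative input, centered at its mean, and $\theta(s)$ is the excess of the service rate over the mean input rate, chosen from a set $A$. The nondecreasing processes $L$ and $U$ record unused capacity and lost work. The cost incurred by time $t$ is

$$\xi(t)=\int_0^t c(\theta(s))\,ds+pU(t),\tag{2}$$

where $p>0$. Ata, Harrison and Shepp [5] take $X$ to be a Brownian motion with variance parameter $\sigma^2$. Their Theorem 1 says that an explicit feedback rule $\theta=\vartheta(Z)$ has the least average cost $\gamma$ among bounded stationary Markov policies. They leave open whether the Brownian model is justified as a heavy traffic limit, particularly when the drop rate is constrained.

We extend their theorem to regenerative input. Let $\xi$ be the cost of the rule $\vartheta$, and let $\xi'$ be the cost of any non-anticipating policy, which may use unbounded rates and may discard work voluntarily. Theorem 1 below states that, for all $t\ge0$,

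$$\mathbb E\xi(t)\le \mathbb E\xi'(t)+2pb+C\kappa^2(1+t),\tag{3}$$

$$|\mathbb E\xi(t)-\gamma t|\le C(1+\kappa t).\tag{4}$$

The parameter $\kappa$ is defined in (11), and $C$ depends on the input only through $\sigma$. For Brownian motion $\kappa$ can be taken arbitrarily small, which recovers the theorem of [5]. For a queue with three finite moments, with space scaled by $n^{-1/2}$ and time by $n^{-1}$, one has $\kappa=O(n^{-1/2})$. The optimality gap is then $O(1/n)$.

The proof needs no Bellman equation for the true system. An extra unit of service saves the penalty $p$ precisely when the next barrier reached by $Z$ is the upper one. By convexity, this observation bounds the cost of every competing policy from below. The Brownian model predicts the conditional probability of that event to within $O(\kappa)$, and such an error in a marginal value costs only $O(\kappa^2)$ on average.

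Markovian queues of this kind were solved exactly in [11] and [3], and the Brownian model was extended to holding costs and buffer sizing in [12]. Asymptotic optimality of diffusion-based rate controls, without a rate of convergence, is proved for related models in [9] and [13]. The closest quantitative results known to us also concern other models, and they are of first order. Ata and Gurvich [4] obtain a gap that is $n^{-1/2}$, up to logarithms, in diffusion scale. Braverman, Gurvich and Huang [8] and Abeille, Bouchard and Croissant [1] bound the gap by the same Taylor remainder that bounds the error in the value. An improvement is obtained in [1] by adding correction terms, under extra smoothness. Inequality (3) squares the first-order bound without changing the policy.

That a prescription can be more accurate than the approximation behind it was shown by Randhawa [20] for static staffing, and by Mania, Tu and Recht [18] for linear-quadratic control with misestimated parameters. Our comparison argument belongs to convex duality in stochastic control [7]. Its multiplier is the kind of sample path derivative used in perturbation analysis of fluid buffers [10]; see [15] for convexity of the loss.

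Section 2 specifies the cost and the input. Section 3 proves (3) and (4). Section 4 shows that both orders are sharp, and that no bounded stationary rule based on buffer content alone can improve on $\kappa^2$. Section 5 treats the constrained power control problem, both for a buffer measured in work and for a $GI/M/1$ buffer that holds whole packets.

We do not treat a buffer that counts jobs whose service times are not exponential, and our constants are not uniform in $b$ and $p$. For Brownian input itself, the passage from Markov to non-anticipating policies is standard and is not claimed as new.

**2. Cost of control, input and related quantities.** Throughout, $C$ denotes a positive constant that may change from line to line. Unless stated otherwise, it depends only on $(A,c,b,p,\sigma)$. The letter $\kappa_0\le1$ denotes a sufficiently small constant of the same kind.

2.1. *The Brownian policy.* We keep the assumptions of [5]. The set $A\subset\mathbb R$ is closed and has a least element $\theta_*$. The function $c$ is nondecreasing and left-continuous on $A$, and it vanishes exactly at $\theta_*$. If $A$ is unbounded, then $c(x)/x\to\infty$. For $y\ge0$ put
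$$\phi(y)=\max_{x\in A}\{yx-c(x)\},$$
and let $\psi(y)$ be the smallest maximizer.

The following facts are proved or quoted in Sections 2 and 3.3 of [5]. The function $\psi$ is nondecreasing and left-continuous, it is right-continuous at zero, and $\phi(y)=\int_0^y\psi$. There is a unique $\gamma$ such that $\gamma+\phi>0$ on $[0,p]$ and

$$\frac{\sigma^2}2\int_0^p\frac{du}{\gamma+\phi(u)}=b.\tag{5}$$

The solution of

$$\tfrac12\sigma^2v'=\gamma+\phi(v),\qquad v(0)=0,\tag{6}$$

maps $[0,b]$ onto $[0,p]$. The Brownian policy is the nondecreasing function $\vartheta(z)=\psi(v(z))$.

By (6), $v'$ is Lipschitz and lies between two positive constants, and almost everywhere

$$\tfrac12\sigma^2v''=\vartheta v'.\tag{7}$$

We use (7) to define $v''$ everywhere, so that $v''$ has bounded variation.

The loss from using rate $x\in A$ when service has marginal value $y$ is
$$\Lambda(y,x)=\phi(y)-yx+c(x)\ge0.$$
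Since $\psi$ is monotone,

$$\Lambda(y,\psi(y'))=\int_{y'}^y(\psi(u)-\psi(y'))\,du\le(y-y')(\psi(y)-\psi(y')).\tag{8}$$

2.2. *The input.* Let $X$ be right-continuous with left limits, with $X(0)=0$. Let $0=T_0<T_1<\cdots$ be random times and $(\mathcal G_j)$ a filtration of complete $\sigma$-fields. The $j$th *cycle* consists of its length $\tau_j=T_j-T_{j-1}$ and the path of $X-X(T_{j-1})$ over $[T_{j-1},T_j]$. We assume that the cycles are identically distributed, and that cycle $j$ is $\mathcal G_j$-measurable and independent of $\mathcal G_{j-1}$.

Put $\eta_j=X(T_j)-X(T_{j-1})$, and let $O_j$ be the oscillation of $X$ over the cycle. Define

$$V_j=\sup\sum_i\big(|X(t_i)-X(t_{i-1})|-b\big)^+,\qquad R_j=\tau_j+O_j+V_j,\tag{9}$$

where the supremum is over partitions of the cycle. The term $V_j$ vanishes unless one cycle can sweep the whole buffer. We omit the index for a generic cycle. Call $X$ a *$\kappa$-input*, where $\kappa>0$, if

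$$m=\mathbb E\tau<\infty,\qquad\mathbb E\eta=0,\qquad\mathbb E\eta^2=\sigma^2m,\tag{10}$$

$$\mathbb E[R^2(R\wedge1)]\le\kappa m,\qquad\mathbb E[\tau(R\wedge1)^2]\le\kappa^2m.\tag{11}$$

Independent arrivals in time slots, renewal arrivals with independent work requirements, and finite-state Markov-modulated flows all have such cycles. In these examples $R$ is at most $\tau$ plus twice the total variation of $X$ over a cycle.

PROPOSITION 1. (i) *Let $\hat X$ satisfy* (10), *and put $X(t)=\varepsilon\hat X(t/\varepsilon^2)$ with $0<\varepsilon\le1$. If $\mathbb E\hat R^{2+a}<\infty$ for some $a\in(0,1]$, then $X$ is a $\kappa$-input with $\kappa=O(\varepsilon^a)$. If only $\mathbb E\hat R^2<\infty$, one can take $\kappa\to0$ as $\varepsilon\to0$.*

(ii) *Let $X$ be a Lévy process with mean zero, variance $\sigma^2$ and Lévy measure $\Pi$, and put $\kappa_\Pi=\int y^2(|y|\wedge1)\Pi(dy)$. For every $0<\Delta\le1\wedge(b^2/8\sigma^2)$, it is a $\kappa$-input with $\kappa=C(\sqrt\Delta+\kappa_\Pi)$.*

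PROOF. (i) We have $m=\varepsilon^2\hat m$, $\tau\le\varepsilon^2\hat R$ and $R\le\varepsilon\hat R$. After division by $m$, the two expectations in (11) are at most
$$\mathbb E[\hat R^2(\varepsilon\hat R\wedge1)]/\hat m\qquad\text{and}\qquad\mathbb E[\hat R(\varepsilon\hat R\wedge1)^2]/\hat m.$$
These are $O(\varepsilon^a)$ and $O(\varepsilon^{1+a})$ in the first case, and they tend to zero in the second.

(ii) End a cycle after time $\Delta$, or earlier as soon as $X$ has moved by more than $b/2$. Wald's identities give (10), and Kolmogorov's inequality gives $m\ge\Delta/2$. Only the last increment of a partition contributes to $V$, so $R\le\Delta+4\sup_{s\le\Delta}|X(s)|$. Hence $\mathbb E[\tau R^2]\le C\Delta^2$.

Write $X=X'+X''$, where $X''$ is the compensated sum of the jumps of magnitude greater than one. Kunita's inequality [2, Theorem 4.4.23] and Doob's inequality give
$$\mathbb E\sup_{s\le\Delta}|X'(s)|^3\le C(\Delta^{3/2}+\Delta\kappa_\Pi),\qquad\mathbb E\sup_{s\le\Delta}|X''(s)|^2\le4\Delta\kappa_\Pi.$$
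Since $x^2(x\wedge1)=x^3\wedge x^2$, the first bound in (11) follows. $\square$

**3. Problem formulation and its solution.** In this section $X$ is a $\kappa$-input with $\kappa\le\kappa_0$.

3.1. *Admissible and candidate policies.* An *admissible policy* is a jointly measurable triple $(\theta,L,U)$ with the following properties:

- $\theta$ is $A$-valued and locally integrable.
- $L$ and $U$ are nondecreasing and right-continuous, and start at zero.
- The process $Z$ in (1) stays in $[0,b]$.
- For each $j\ge0$, the paths of $(Z,\theta,L,U)$ up to $T_j$ are $\mathcal G_j$-measurable.

When $\mathcal G_j=\mathcal F_{T_j}$ for an underlying filtration $(\mathcal F_t)$, this includes all non-anticipating policies. It even allows the controller to see to the end of the current cycle. We write $J=\limsup_{t\to\infty}t^{-1}\mathbb E\xi(t)$, and let $\gamma_X$ be the infimum of $J$ over admissible policies.

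A policy is *reflecting* if $dL$ is carried by $\{Z=0\}$ and $dU$ by $\{Z=b\}$. Given $\theta$, there is exactly one such pair $(L,U)$; see [14].

Put $K=1+|\psi(0)|+|\psi(p)|$, and let $\alpha:[0,b]\to A\cap[-K,K]$ be nondecreasing. A reflecting policy *follows $\alpha$* if $\theta(s)=\alpha(\zeta(s))$, where $\zeta(s)\in[0,b]$ lies within $\kappa$ of some value taken by $Z$ during the cycle containing $s$. A *candidate policy* is one that follows $\vartheta$. One example uses the rate $\vartheta(Z(T_{j-1}))$ throughout cycle $j$, and it always exists. Continuous feedback $\theta(s)=\vartheta(Z(s))$ is another, whenever the resulting equation has a solution.

3.2. *A pathwise comparison.* For a reflecting policy define
$$\rho(s)=\inf\{u\ge s:Z(u)\in\{0,b\}\}.$$
Let $Y(s)=p$ if $\rho(s)<\infty$ and $Z(\rho(s))=b$, and let $Y(s)=0$ otherwise. Thus $Y(s)=v(Z(\rho(s)))$ whenever $\rho(s)<\infty$.

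PROPOSITION 2. *If $(\theta,L,U)$ is reflecting and $(\theta',L',U')$ is admissible, then on every sample path*

$$pU(t)-pU'(t)\le2pb+\int_0^tY(s)(\theta'(s)-\theta(s))\,ds.\tag{12}$$

PROOF. The process $Y$ is constant on $[s,\rho(s)]$, and $Z$ crosses $[0,b]$ only finitely often in bounded time. So $(0,t]$ splits into finitely many maximal intervals, possibly single points, on which $Y$ is constant. Call them *phases*.

Consider a phase with right endpoint $s$. Define the end value of a process to be its value at $s$ if $s$ belongs to the phase, and its left limit at $s$ otherwise. Suppose the phase is not the last. If it contains $s$, then $\rho(s)=s$. If it does not, then $\rho(u)<s$ for all $u$ in the phase. In both cases the end value of $Z$ is $b$ if $Y=p$ on the phase, and $0$ if $Y=0$.

The difference $Z'-Z$ has finite variation. It is nonnegative at the end of a phase with $Y=0$, and nonpositive at the end of a phase with $Y=p$, the last phase excepted. Its increment over a phase with $Y=p$ is therefore nonpositive, apart from at most $b$ at each end of $(0,t]$. Hence
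$$\int_{(0,t]}Y\,d(Z'-Z)\le2pb.$$
Now insert (1), and use $\int Y\,dL=0$, $\int Y\,dU=pU(t)$, $\int Y\,dL'\ge0$ and $\int Y\,dU'\le pU'(t)$. $\square$

3.3. *An approximate Itô formula.* Fix a policy that follows some $\alpha$. Write $Z_j=Z(T_j)$, and let $D_j$, $L_j$ and $U_j$ be the increments of $\int\theta\,ds$, $L$ and $U$ over cycle $j$. Put
$$P_j=L_j+U_j,\qquad\delta_j=K\tau_j,\qquad r_j=3(R_j+\delta_j),\qquad w_j=Z_{j-1}+\eta_j-D_j.$$
Then $Z_j=w_j+L_j-U_j$, and

$$|D_j|\le\delta_j,\qquad|\eta_j|+\delta_j+\tau_j\le r_j,\qquad\operatorname{osc}_jZ\le r_j,\qquad P_j\le r_j,\tag{13}$$

where $\operatorname{osc}_j$ denotes oscillation over cycle $j$.

To check the last two bounds, let $W=X-\int\theta\,ds$, so that $\operatorname{osc}_jW\le O_j+\delta_j$. A rise of $Z$ since its last visit to zero is at most the corresponding increment of $W$, and similarly for a fall. This gives $\operatorname{osc}_jZ\le\operatorname{osc}_jW$. Next split the cycle into phases. In each phase only one of $L$ and $U$ increases, and by at most $\operatorname{osc}_jW$. In each phase other than the first and last, $Z$ passes from one barrier to the other, so the pushing equals the absolute increment of $W$ minus $b$. Hence $P_j\le2(O_j+\delta_j)+V_j+\delta_j\le r_j$.

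In particular, $L_j>0$ forces $Z\le r_j$ throughout the cycle, and $U_j>0$ forces $Z\ge b-r_j$. From (11),

$$\mathbb E[r^2(r\wedge1)]\le C\kappa m,\quad\mathbb E[\tau(r\wedge1)^2]\le C\kappa^2m,\quad\mathbb E\delta\le Cm,\quad\mathbb E[(\tau+\delta)r]\le C\kappa m.\tag{14}$$

For the last bound, use $\tau r\le\tau(r\wedge1)+r^2\mathbf 1\{r>1\}$ and the Cauchy–Schwarz inequality.

Let $N\ge1$ be a $(\mathcal G_j)$-stopping time with finite mean. Sums over $j$ will run from $1$ to $N$. Define
$$S=1+m\mathbb EN,\qquad\mu(\cdot)=m\,\mathbb E\sum_j\mathbf 1\{Z_{j-1}\in\cdot\}.$$
Both $Z_{j-1}$ and $\{j\le N\}$ are independent of cycle $j$. Thus, for measurable $h\ge0$,

$$\mathbb E\sum_jh(Z_{j-1},\text{cycle }j)=\frac1m\,\mathbb E\int h(z,\text{cycle})\,\mu(dz).\tag{15}$$

PROPOSITION 3. *We have $\mathbb E\sum_jP_j\le CS$. Moreover, for all $a\in\mathbb R$ and $x\ge0$,*

$$\mu([a-x,a+x])\le CS\,((x+\kappa)\wedge1).\tag{16}$$

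PROOF. Let $q(z)=(z-b/2)^2$. If $r_j\le b/4$ and $L_j>0$, then $U_j=0$ and $Z_j\le b/4$. Convexity then gives $q(Z_j)-q(w_j)\le-bL_j/2$. The case $U_j>0$ is symmetric. Using (13) when $r_j>b/4$, we obtain in all cases
$$\tfrac12bP_j\le q(w_j)-q(Z_j)+2br_j\mathbf 1\{r_j>b/4\}.$$
By (10) and (14), the last term and $q(w_j)-q(Z_{j-1})$ have conditional means at most $Cm$. Summation proves the first assertion.

For (16) it suffices to consider $2\kappa/\sigma^2\le x\le1$. For such $x$, (11) gives
$$\mathbb E(|\eta|\wedge x)^2\ge\sigma^2m-\kappa m/x\ge\sigma^2m/2.$$
Hence any convex $C^1$ function $F$ with bounded derivative and with $F''=1$ on $(z-x,z+x)$ satisfies

$$\mathbb E[F(z+\eta)-F(z)]\ge\sigma^2m/4.\tag{17}$$

At every other $z$ the left side is nonnegative, by Jensen's inequality. Take $F'(z)$ to be $z-a$ truncated at $\pm2x$. Then $F(Z_j)\ge F(Z_{j-1}+\eta_j)-2x(\delta_j+P_j)$, and summation gives
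$$\tfrac14\sigma^2\mu([a-x,a+x])\le2x\Big(b+\mathbb E\sum_j(\delta_j+P_j)\Big)\le CxS.\qquad\square$$

We will use (16) in the following form. Let $\nu$ be a finite measure on $\mathbb R$ and let $H\ge0$ be a function of the cycle. For $M\ge1$, let $B_j^M$ be the closed interval with center $Z_{j-1}$ and radius $M(r_j+\kappa)$. By (15), (16) and Fubini's theorem,

$$\mathbb E\sum_jH_j\,\nu(B_j^M)\le CMS\,\nu(\mathbb R)\,\frac1m\,\mathbb E\big[H((r\wedge1)+\kappa)\big].\tag{18}$$

If $h$ has bounded variation on $[0,b]$, we extend it by constants outside that interval and write $\nu_h$ for the Stieltjes measure of its variation function.

PROPOSITION 4. *Let $g\in C^1[0,b]$, and suppose that $g'$ is an indefinite integral of a function $g''$ of bounded variation. Put $\Gamma g=\frac12\sigma^2g''-\alpha g'$ and $\|g\|=\sup|g'|+\sup|g''|+\nu_{g''}(\mathbb R)$. Then*

$$\Big|\mathbb E\Big[g(Z_N)-g(Z_0)-\sum_j\big(\tau_j\Gamma g(Z_{j-1})+g'(0)L_j-g'(b)U_j\big)\Big]\Big|\le C\|g\|\kappa S.\tag{19}$$

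PROOF. Extend $g$ to $\mathbb R$ with $g''$ constant on each side of $[0,b]$. Write $z=Z_{j-1}$. By Taylor's formula,
$$\big|g(w_j)-g(z)-g'(z)(\eta_j-D_j)-\tfrac12g''(z)\eta_j^2\big|\le C\|g\|\delta_jr_j+(\eta_j^2+\delta_j^2)\,\nu_{g''}(B_j^1).$$
Since the policy follows $\alpha$,
$$\Big|\int_{T_{j-1}}^{T_j}\theta\,ds-\alpha(z)\tau_j\Big|\le\tau_j\,\nu_\alpha(B_j^1).$$
Apply (18) with $H=\eta^2+\delta^2$ and with $H=\tau$, and use (14). The expected sums of these errors contribute at most $C\|g\|\kappa S$. By (10), the remaining expression $g'(z)(\eta_j-\alpha(z)\tau_j)+\frac12g''(z)\eta_j^2$ has the same conditional mean as $\tau_j\Gamma g(z)$.

Next, $g(Z_j)-g(w_j)=g'(z^*)(L_j-U_j)$ for some $z^*$ with $|z^*-z|\le r_j$. Pushing occurs only when $z$ is within $r_j$ of the relevant barrier. So this expression differs from $g'(0)L_j-g'(b)U_j$ by at most $2\|g\|r_jP_j$. Finally, if $\nu$ has unit masses at $0$ and $b$, then
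$$r_jP_j\le\kappa P_j+r_j^2\mathbf 1\{r_j>\kappa\}\,\nu(B_j^1).$$
By Proposition 3, (18) and (14), the expected sum of the right side is at most $C\kappa S$. $\square$

3.4. *The marginal value of service.* By (7), $v(z)/p$ is the probability that Brownian motion with drift $-\vartheta$, started at $z$, reaches $b$ before $0$. The next proposition shows that this remains accurate for the true input, uniformly up to the barriers.

PROPOSITION 5. *Under a candidate policy, $|\mathbb E[Y(T_k)\mid\mathcal G_k]-v(Z_k)|\le C\kappa$ almost surely, for every $k$.*

PROOF. Conditioning on an event in $\mathcal G_k$ preserves all assumptions on later cycles. It therefore suffices to prove $|\mathbb E[Y(0)-v(Z_0)]|\le C\kappa$ for an arbitrary $\mathcal G_0$-measurable $Z_0$. Let $N$ be the first cycle, endpoints included, during which $Z$ visits $\{0,b\}$. There is no pushing before cycle $N$.

*Step 1: $S\le C$.* Take $g(z)=e^{\lambda z}$, where $\lambda>0$ satisfies $\frac12\sigma^2\lambda^2-K\lambda=1$. Then $\Gamma g\ge1$. Apply (19) with the stopping time $N\wedge n$, and call the corresponding constant $S_n$. The total pushing is at most $1+\sum_jr_j\mathbf 1\{r_j>1\}$, whose mean is at most $1+C\kappa S_n$. Hence $S_n\le C+C\kappa S_n$. If $\kappa_0$ is small, then $S_n\le C$. Now let $n\to\infty$.

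*Step 2: $\bar r:=\mathbb Er_N\le C\kappa$.* By Step 1, $\bar r$ is finite. For $2\kappa/\sigma^2\le x\le1$, let $F$ vanish on $[2x,\infty)$ and have derivative $\max(z-2x,-3x)$ for $z\le2x$. Then $0\le F\le2x^2$ on $[0,b]$, and (17) holds for $0\le z\le x$. Moreover,
$$F(Z_j)\ge F(Z_{j-1}+\eta_j)-3x\big(\delta_j\mathbf 1\{Z_{j-1}\le2x+r_j\}+P_j\big).$$
By (14)–(16), $\mathbb E\sum_j\delta_j\mathbf 1\{Z_{j-1}\le2x+r_j\}\le Cx$. Also $\sum_jP_j\le r_N$. Summation gives $\mu([0,x])\le C(x^2+x\bar r)$.

The upper barrier is symmetric, and $\mu$ has total mass at most $C$. With $d(z)=z\wedge(b-z)$, we therefore have
$$\mu\{d\le x\}\le C\big((x\wedge1)^2+(x\wedge1)\bar r\big)\qquad\text{for all }x\ge2\kappa/\sigma^2.$$
Since $d(Z_{N-1})\le r_N$, (15) and (14) give, for any $M\ge2/\sigma^2$,
$$\begin{aligned}\bar r&\le M\kappa+\frac1m\mathbb E\big[r\mathbf 1\{r>M\kappa\}\,\mu\{d\le r\}\big]\\&\le M\kappa+\frac Cm\,\mathbb E[r^2(r\wedge1)]\Big(1+\frac{\bar r}{M\kappa}\Big)\le M\kappa+C\kappa+\frac{C\bar r}M.\end{aligned}$$
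Here $C$ does not depend on $M$. Choosing $M\ge2C$ completes the step.

*Step 3.* By (7), $\Gamma v=0$. So (19) gives
$$|\mathbb E[v(Z_N)-v(Z_0)]|\le C\kappa+C\,\mathbb EP_N\le C\kappa.$$
The time $\rho(0)$ lies in cycle $N$, so $|Y(0)-v(Z_N)|\le Cr_N$. Step 2 finishes the proof. $\square$

3.5. *Second-order optimality of the candidate policy.* We can now prove the main result.

THEOREM 1. *There are constants $\kappa_0>0$ and $C$, depending only on $(A,c,b,p,\sigma)$, with the following property. Let $X$ be a $\kappa$-input with $\kappa\le\kappa_0$. Let $\xi$ be the cost of a candidate policy and $\xi'$ the cost of any admissible policy. Then* (3) *and* (4) *hold for all $t\ge0$. In particular, the average cost $J$ of the candidate satisfies*

$$0\le J-\gamma_X\le C\kappa^2,\qquad|\gamma_X-\gamma|\le C\kappa.\tag{20}$$

PROOF. Fix $t$ and let $N=\min\{j:T_j>t\}$. Lorden's inequality [17] gives $m\mathbb EN=\mathbb ET_N\le t+\mathbb E\tau^2/m$. Thus $S\le C(1+t)$.

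To prove (3), we may assume $\mathbb E\xi'(t)<\infty$. The assumptions on $c$ then give $\mathbb E\int_0^t|\theta'|\,ds<\infty$. For $s\in(T_{j-1},T_j]$ define
$$y(s)=\begin{cases}Y(s),&\rho(s)\le T_j,\\ \mathbb E[Y(T_j)\mid\mathcal G_j],&\rho(s)>T_j.\end{cases}$$
In the second case $Y(s)=Y(T_j)$. So on the event that $s$ lies in cycle $j$, the variable $y(s)$ is the conditional mean of $Y(s)$ given $\mathcal G_j$. Both $\theta(s)$ and $\theta'(s)$ are $\mathcal G_j$-measurable on that event. We may therefore replace $Y$ by $y$ when taking expectations in (12). Since $y\theta'-c(\theta')\le\phi(y)$, this yields

$$\mathbb E\xi(t)-\mathbb E\xi'(t)\le2pb+\mathbb E\int_0^t\Lambda(y(s),\theta(s))\,ds.\tag{21}$$

By (13) and Proposition 5, $|y(s)-v(Z_{j-1})|\le C(r_j+\kappa)$ during cycle $j$. Since $y(s)\in[0,p]$ and $v'$ is bounded below, $y(s)=v(z')$ for some $z'\in B_j^C$. Also $\theta(s)=\psi(v(\zeta(s)))$ with $\zeta(s)\in B_j^1$. Thus (8) gives
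$$\Lambda(y(s),\theta(s))\le C\big((r_j\wedge1)+\kappa\big)\,\nu_\vartheta(B_j^C).$$
Apply (18) with $H=\tau((r\wedge1)+\kappa)$, and then (14):
$$\mathbb E\int_0^t\Lambda(y(s),\theta(s))\,ds\le\frac{CS}m\,\mathbb E\big[\tau((r\wedge1)+\kappa)^2\big]\le C\kappa^2S.$$
This proves (3).

For (4), let $f(z)=\int_0^zv$. Then $f'(0)=0$ and $f'(b)=p$, and (6) gives $\Gamma f+c(\vartheta)=\gamma$. The control cost in cycle $j$ differs from $\tau_jc(\vartheta(Z_{j-1}))$ by at most $\tau_j\nu_{c\circ\vartheta}(B_j^1)$. So (18) and (19) imply
$$|\mathbb E\xi(T_N)-\gamma\mathbb ET_N|\le C(1+\kappa S).$$
Both $\xi(T_N)-\xi(t)$ and $T_N-t$ lie between $0$ and $Cr_N$. Finally,
$$\mathbb Er_N\le1+\mathbb E\sum_jr_j\mathbf 1\{r_j>1\}\le1+C\kappa S.$$
This proves (4), and (20) follows. $\square$

COROLLARY 1. (i) *In the setting of Proposition* 1(i), *the gap $J-\gamma_X$ is $O(\varepsilon^{2a})$. It is $O(\varepsilon^2)$ under a third moment, and it tends to zero under a second moment.*

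(ii) *For Lévy input with $\kappa_\Pi>0$ small, using the cycles of Proposition* 1(ii) *with $\Delta=\kappa_\Pi^2$, the gap is at most $C\kappa_\Pi^2$.*

(iii) *For Brownian input, the feedback policy $\vartheta(Z)$ has average cost $\gamma$, and $\mathbb E\xi(t)\le\mathbb E\xi'(t)+2pb$ for every non-anticipating policy and every $t$.*

PROOF. Only (iii) needs comment. The feedback equation has a weak solution [5, Section 3.1]. Since $\vartheta$ is nondecreasing, the squared difference of two solutions cannot increase, so pathwise uniqueness holds. By the Yamada–Watanabe theorem the equation can be solved on the probability space of any competitor. The solution is a candidate for every $\Delta$ in Proposition 1(ii). Let $\Delta\to0$ in (3) and (4). $\square$

**4. Sharpness of the bounds.** If $\psi(p)=\psi(0)$, the candidate is a constant rate. The integrand in (21) then vanishes, so the candidate is exactly optimal. In every other case both orders in (20) are attained by an on–off source.

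Let $I$ be a Markov chain on $\{-1,1\}$ that starts at $1$ and changes sign at rate $(\varepsilon\sigma)^{-2}$. Put $X(t)=\varepsilon^{-1}\int_0^tI(s)\,ds$. Take cycles to end when $I$ re-enters state $1$. Then (10) holds, and Proposition 1(i) gives $\kappa=O(\varepsilon)$.

THEOREM 2. *Suppose $\psi(p)>\psi(0)$, and fix $B\ge K$. There is $c_0>0$ such that, for all sufficiently small $\varepsilon$, the on–off input satisfies*
$$\gamma_X\le\gamma-c_0\varepsilon.$$
*Moreover, every reflecting policy $\theta(t)=\alpha(Z(t))$, with $\alpha:[0,b]\to A\cap[-B,B]$ measurable, has*
$$J\ge\gamma_X+c_0\varepsilon^2.$$

PROOF. Constants may now depend on $B$. Extend $\phi$ from $[0,p]$ to $\mathbb R$ with slopes $\psi(0)$ and $\psi(p)$.

*Step 1: solving the on–off model.* For $\gamma'$ in a small fixed neighborhood of $\gamma$, define increasing Lipschitz functions $y_\pm(w)$ by

$$y_\pm=w\pm\varepsilon(\gamma'+\phi(y_\pm)).\tag{22}$$

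Then $y_+-y_-=\varepsilon G$, where $G(w)=2\gamma'+\phi(y_+)+\phi(y_-)$. Put $w_0=\varepsilon\gamma'$ and $w_1=p-\varepsilon(\gamma'+\phi(p))$, so that $y_-(w_0)=0$ and $y_+(w_1)=p$. On $[w_0,w_1]$ the function $G$ lies between positive constants, and hence $0\le y_-<y_+\le p$.

We have $y_\pm=w\pm\varepsilon(\gamma'+\phi(w))+O(\varepsilon^2)$. Thus $G-2(\gamma'+\phi)$ is, up to $O(\varepsilon^2)$, a symmetric second difference of the convex function $\phi$ with step $O(\varepsilon)$. Its $L^1$ norm on $[0,p]$ is therefore $O(\varepsilon^2)$. Accounting for the end intervals $[0,w_0]$ and $[w_1,p]$, we obtain, uniformly in $\gamma'$,
$$\sigma^2\int_{w_0}^{w_1}\frac{dw}{G(w)}=\frac{\sigma^2}2\int_0^p\frac{dw}{\gamma'+\phi(w)}-\varepsilon\sigma^2+O(\varepsilon^2).$$
By (5) and the intermediate value theorem, the left side equals $b$ for some $\gamma'=\gamma_\varepsilon$ with

$$\gamma_\varepsilon=\gamma-2\varepsilon\Big(\int_0^p\frac{dw}{(\gamma+\phi(w))^2}\Big)^{-1}+O(\varepsilon^2).\tag{23}$$

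Use this value of $\gamma'$, and let $w(z)$ solve $\sigma^2w'=G(w)$ with $w(0)=w_0$. Then $w(b)=w_1$. Put $v_\pm(z)=y_\pm(w(z))$. Since $v_+-v_-=\varepsilon\sigma^2w'$, we can choose $f_\pm$ with $f_\pm'=v_\pm$ and $f_+-f_-=\varepsilon\sigma^2w$. By (22), for $i=\pm1$ and $x\in A$,
$$(i/\varepsilon-x)v_i+(\varepsilon\sigma)^{-2}(f_{-i}-f_i)+c(x)=\gamma_\varepsilon+\Lambda(v_i,x).$$

Consider a non-anticipating reflecting policy with $|\theta|\le B<1/(2\varepsilon)$. Then $L$ increases only when $I=-1$, and $U$ only when $I=1$. Since $v_-(0)=0$ and $v_+(b)=p$, Dynkin's formula gives

$$\mathbb E\xi(t)=\gamma_\varepsilon t+\mathbb E\int_0^t\Lambda\big(v_{I(s)}(Z(s)),\theta(s)\big)\,ds+O(1).\tag{24}$$

Feedback policies are well defined here, because $Z$ moves strictly monotonically between sign changes until it meets a barrier. The policy $\theta=\psi(v_I(Z))$ makes the integrand in (24) vanish. Hence $\gamma_X\le\gamma_\varepsilon$, and (23) proves the first assertion.

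*Step 2: policies that use only $Z$.* Under $\theta=\alpha(Z)$, the process $(Z,I)$ regenerates at $(0,-1)$ with finite mean cycle length. The balance equations show that its stationary law has densities $\Phi(z)/(1\mp\varepsilon\alpha(z))$ in states $\pm1$, where
$$\Phi(z)=\Phi(0)\exp\Big\{-\frac2{\sigma^2}\int_0^z\frac{\alpha(u)\,du}{1-\varepsilon^2\alpha(u)^2}\Big\}.$$
It also has atoms $\varepsilon\sigma^2\Phi(0)$ at $(0,-1)$ and $\varepsilon\sigma^2\Phi(b)$ at $(b,1)$. Both densities are therefore at least $1/C$.

Put $\bar v=(v_++v_-)/2$ and $h=(v_+-v_-)/2$, so that $h\ge\varepsilon/C$. For every $x\in A$,
$$\Lambda(v_+,x)+\Lambda(v_-,x)\ge\phi(v_+)+\phi(v_-)-2\phi(\bar v)=\int(h-|u-\bar v|)^+\,d\psi(u).$$
By (24),
$$J-\gamma_\varepsilon\ge\frac1C\int\!\!\int_0^b(h(z)-|u-\bar v(z)|)^+\,dz\,d\psi(u).$$
The continuity of $\psi$ at the ends of $[0,p]$ provides $0<u_1<u_2<p$ with $\psi(u_1)<\psi(u_2)$. The function $\bar v$ is $C$-Lipschitz and runs from $O(\varepsilon)$ to $p-O(\varepsilon)$. So the inner integral is at least $\varepsilon^2/C$ for every $u\in[u_1,u_2]$. This proves the second assertion. $\square$

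**5. Application to power control in wireless communication.** On a wireless link, $c(\theta)$ is the power needed to transmit at a given rate, and $U$ is the amount of data dropped; see [6] and [5]. The problem posed in Section 4 of [5] is to minimize average energy consumption
$$\mathcal E=\limsup_{t\to\infty}\frac1t\,\mathbb E\int_0^tc(\theta(s))\,ds$$
subject to

$$\limsup_{t\to\infty}\frac1t\,\mathbb EU(t)\le\hat\beta.\tag{25}$$

In the Brownian model a feedback rule $\alpha$ has drop rate

$$\beta(\alpha)=\frac{\sigma^2}2\bigg(\int_0^b\exp\Big\{\frac2{\sigma^2}\int_y^b\alpha(z)\,dz\Big\}\,dy\bigg)^{-1}.\tag{26}$$

We assume that $\hat\beta=\beta(\vartheta)$ for a penalty $p$ with $\psi(p)>\psi(0)$. By Section 4 of [5], this covers every $\hat\beta$ strictly between the extreme Brownian drop rates, and the Brownian optimum is then $\gamma-p\hat\beta$.

5.1. *Meeting the constraint exactly.* With the true input, $\vartheta$ may miss the target $\hat\beta$ by an amount of order $\kappa$. We correct this by monitoring the drop budget, in the spirit of the virtual queues of [19].

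Let $h=M\kappa$ for a constant $M\ge1$, and put $\vartheta_\pm(z)=\vartheta(z\pm h)$, with $\vartheta$ extended by constants. Group the cycles into blocks of $\ell=\lceil1/(\kappa m)\rceil$. At the start $T$ of a block, select $\vartheta_+$ if $U(T)>\hat\beta T$, and select $\vartheta_-$ otherwise. In each cycle $j$ of that block use the constant rate $\vartheta_\pm(Z_{j-1})$, with reflection at the barriers.

THEOREM 3. *There are constants $M$, $C$ and $\kappa_0>0$, depending only on $(A,c,b,p,\sigma)$, such that the following holds for every $\kappa$-input with $\kappa\le\kappa_0$. The policy just described satisfies $t^{-1}\mathbb EU(t)\to\hat\beta$ and $|\mathcal E-(\gamma-p\hat\beta)|\le C\kappa$. Moreover,*
$$\mathcal E\le\mathcal E'+C\kappa^2$$
*for every admissible policy that satisfies* (25), *where $\mathcal E'$ is that policy's energy consumption.*

PROOF. For $\alpha=\vartheta_\pm$, let
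$$g'(z)=\frac{2\beta(\alpha)}{\sigma^2}\int_0^z\exp\Big\{\frac2{\sigma^2}\int_y^z\alpha\Big\}\,dy.$$
Then $\Gamma g=\beta(\alpha)$, $g'(0)=0$, $g'(b)=1$ and $\|g\|\le C$. Apply (19) to one block, conditionally on the past. Since $\kappa m\ell\ge1$, the conditional mean of the amount dropped is within $C_1\kappa m\ell$ of $\beta(\alpha)m\ell$. The constant $C_1$ does not depend on $M$.

By monotonicity of $\vartheta$,
$$\int_y^b(\vartheta_+-\vartheta)\ge h\big(\vartheta(b)-\vartheta(y+h)\big),\qquad\int_y^b(\vartheta-\vartheta_-)\ge h\big(\vartheta(b-h)-\vartheta(y)\big).$$
Both integrals are nonnegative for every $y$. Since $\vartheta(0+)<\vartheta(b-)$, both are at least $h/C$ for $y$ in a fixed neighborhood of zero, provided $h$ is small. So (26) gives
$$\beta(\vartheta_+)\le\hat\beta-h/C_2,\qquad\beta(\vartheta_-)\ge\hat\beta+h/C_2.$$
Choose $M=1\vee C_1C_2$, and then choose $\kappa_0$ small.

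Let $Q_i$ be the value of $U(t)-\hat\beta t$ at the end of block $i$, with $Q_0=0$. By the choice of $M$, the conditional mean of $Q_i(Q_{i+1}-Q_i)$ given the first $i$ blocks is nonpositive. The oscillation of $U(t)-\hat\beta t$ over block $i$ is at most $\Sigma_i$, defined as $1+\hat\beta$ times the sum of the $r_j$ in that block. The $\Sigma_i$ are independent, identically distributed and square integrable. Thus $Q_i^2-i\,\mathbb E\Sigma_1^2$ is a supermartingale.

Let $\iota$ be the first block that ends after time $t$, so that $\mathbb E\iota=O(t)$ as $t\to\infty$. Both $\mathbb EQ_\iota^2$ and $\mathbb E\Sigma_\iota^2$ are at most $\mathbb E\iota\,\mathbb E\Sigma_1^2$. Hence $\mathbb E|U(t)-\hat\beta t|=O(\sqrt t)$.

Finally, $X$ is also an $M\kappa$-input, and with that parameter our policy is a candidate. Inequality (3) gives
$$\mathbb E\int_0^tc(\theta)\,ds\le\mathbb E\int_0^tc(\theta')\,ds+p\big(\mathbb EU'(t)-\mathbb EU(t)\big)+2pb+C\kappa^2(1+t).$$
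Divide by $t$, let $t\to\infty$, and use (25). The estimate of $\mathcal E$ follows from (4). $\square$

5.2. *Whole packets.* Consider now a $GI/M/1$ queue in heavy traffic scaling. Interarrival times are $\varepsilon^2$ times independent copies of a positive variable $\hat\tau$ with mean $1$, variance $\sigma^2-1$ and finite third moment. Each packet occupies space $\varepsilon$, and $b$ and $Z(0)$ are multiples of $\varepsilon$. A packet that finds the buffer full is dropped. While the buffer is nonempty, packets depart at rate $\varepsilon^{-2}+\varepsilon^{-1}\theta(t)$, where $\theta$ is predictable. The control now affects the noise as well as the drift.

THEOREM 4. *In this queue, let $\varepsilon$ be small and let $\kappa$ be a suitable constant multiple of $\varepsilon$. The conclusions of Theorem* 1 *hold for the policy that resets its rate to $\vartheta(Z)$ at time zero and after each arrival. The conclusions of Theorem* 3 *hold for the policy of Section* 5.1. *In both cases the comparison is with all predictable policies, and the constants may depend on the law of $\hat\tau$.*

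PROOF. Let $\mathcal N$ be a Poisson random measure on $(0,\infty)\times[-1/\varepsilon,\infty)$ with intensity $\varepsilon^{-1}ds\,du$, independent of the arrivals. A point $(s,u)$ is a potential departure when $u\le\theta(s)$. Let $X(t)$ be $\varepsilon$ times the difference between the number of arrivals by time $t$ and $\mathcal N((0,t]\times[-1/\varepsilon,0])$. Then (1) holds with $\int_0^t\theta\,ds$ replaced by
$$\Theta(t)=\varepsilon\int_{s\le t}\big(\mathbf 1\{u\le\theta(s)\}-\mathbf 1\{u\le0\}\big)\,\mathcal N(ds,du).$$

Let cycles end at arrival epochs, and include the points of $\mathcal N$ in the cycles. Then (10) holds with $m=\varepsilon^2$. In Section 3.3, take $D_j$ to be the increment of $\Theta$, and put
$$\delta_j=\varepsilon\,\mathcal N\big((T_{j-1},T_j]\times[-K,K]\big).$$
This bounds the variation of $\Theta$ over the cycle, so (13) holds. Conditioning on $\tau$ and using Poisson moments gives
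$$\mathbb Er^3=O(\varepsilon^3),\quad\mathbb E[\tau r^2]=O(\varepsilon^4),\quad\mathbb E\delta=2Km,\quad\mathbb E[(\tau+\delta)r]=O(\varepsilon^3).$$
So (11) and (14) hold with $\kappa=C\varepsilon$.

Both of our policies fix their rate at the start of each cycle. Hence $D_j$ has the same mean, given $\mathcal G_{j-1}$, as the integral of $\theta$ over the cycle. The proofs of Propositions 3–5 and of (4) use nothing else about $D_j$, so those results remain valid.

The proof of Proposition 2 gives
$$pU(t)-pU'(t)\le2pb+\int_{(0,t]}Y\,d(\Theta'-\Theta).$$
Adding a point $(s,u)$ to $\mathcal N$ does not change $\theta(s)$ or $\theta'(s)$. It leaves our system unchanged if $u>\theta(s)$, and otherwise it inserts a potential departure at time $s$. Let $Y^1(s)$ be the value of $Y(s)$ after such an insertion. The Mecke formula [16, Theorem 4.1] gives
$$\mathbb E\int_{(0,t]}Y\,d(\Theta'-\Theta)=\mathbb E\int_0^t\big[(\theta'-\theta)^+Y-(\theta-\theta')^+Y^1\big]\,ds.$$

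For $s$ in cycle $j$, let $y(s)$ and $y^1(s)$ be the conditional means of $Y(s)$ and $Y^1(s)$ given $\mathcal G_j$. Considering the two signs of $\theta'-\theta$ separately, we obtain (21) with integrand $\Lambda(y,\theta)+\Lambda(y^1,\theta)$. The insertion changes $Z$ by at most $\varepsilon$ during the rest of the cycle, and Proposition 5 applies to the perturbed system from $T_j$ onward. So both $y(s)$ and $y^1(s)$ are within $C(r_j+\kappa)$ of $v(Z_{j-1})$. The remainder of the proof of (3) now applies to each term. The proof of Theorem 3 uses only (3), (4), (13), (14) and (19), so it also carries over. $\square$
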